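\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\xh}{\hat\xi}
\newcommand{\zh}{\hat\zeta}
\begin{document}

\begin{center}
{\Large\bf Four-jet Event Shapes at Next-to-leading Order\\[1mm]
without Bins: an Exponentially Convergent\\[2mm]
Remapping of Phase Space}\\[8mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We describe a remapping of phase space for $e^+e^-\to 4$ jets which keeps the
momentum tensor, and hence the $C$- and $D$-parameters, exactly fixed. It turns the
full-color NLO correction to $d^2\sigma/dC\,dD$ into the integral of one explicit
real-analytic function over $O(3)\times[0,1]^3$, with no bins and no technical cut.
Monte Carlo weights are bounded. Gaussian quadrature gives the $D$-parameter
distribution at any fixed $D>0$ to accuracy $\eta$ from $O(\ln^7(1/\eta))$
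evaluations of the matrix elements, whereas Monte Carlo programs need at least of
order $\eta^{-2}$. We deduce that through NLO the distribution is analytic for
$0<D<1$, and is $(1-D)^{3/2}$ times an analytic function at the endpoint. The
leading-order endpoint coefficient is given in closed form and agrees with published
numbers. All results are derived analytically; the method has not been implemented.
\end{abstract}

\section{Introduction}

In electron-positron annihilation all colored particles are outgoing, and event
shapes give a direct test of perturbative QCD. The standard four-jet shape is the
$D$-parameter \cite{shape,ERT}, which vanishes for planar events. The one-loop
four-parton amplitudes \cite{loop} led to four next-to-leading order (NLO) programs
for such quantities: {\sc Menlo Parc}, {\sc Debrecen}, {\sc eerad2} \cite{programs},
and {\sc Mercutio} by Weinzierl and Kosower \cite{WK}. The last of these combined the
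dipole formalism \cite{CS} with a remapping of phase space, which lowered the
statistical error of the real corrections by about a factor of ten. Jet rates have
since been obtained at NLO for up to seven jets at leading color \cite{seven}. The
four-jet rate is now known at NNLO \cite{NNLO}; that paper leaves the four-jet event
shapes for future work.

All these programs fill histograms by Monte Carlo integration. Their errors fall at
best like $N^{-1/2}$ with the number $N$ of points, and better importance sampling,
including learned sampling \cite{madnis}, improves only the constant. Moreover, an
event and its counter-events have different values of $D$. If a bin edge separates
them, their arbitrarily large weights do not cancel. This is usually treated by
smearing the histogram entries \cite{rivet}.

Here we remove both limitations for all functions of the momentum tensor, away from
the planar limit. Our main result is eq.~(\ref{main}). It expresses the NLO
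correction at given values of $C$ and $D>0$ as a six-dimensional integral, whose
integrand is analytic on the whole closed domain, including the soft and collinear
boundaries. The weights are therefore bounded, and the error of a product Gauss rule
is $O(\exp(-cN^{1/6}))$ with $c>0$. The same formula determines the analytic
structure of the distribution. In particular $D$ has no Sudakov shoulder \cite{CW} at
NLO, unlike $C$ and thrust.

The method has two ingredients. First, a linear map of the three-momenta preserves
momentum conservation, softness and collinearity, and it can give any non-planar
event any prescribed non-planar momentum tensor. Second, five-parton phase space is
tiled by the 120 relabellings of a single cell, which is invariant under such maps
and has only one soft and one collinear singularity.

Several related ideas are known. {\sc Rambo} \cite{rambo} imposes constraints by a
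group transformation, and uniform rescalings of three-momenta are used in
refs.~\cite{rescale}. Mappings which preserve jet momenta or a jettiness variable
appear in refs.~\cite{preserve}. Our coordinates resemble the collective coordinates
built from the inertia tensor in few-body physics \cite{zick}. The existence of the
linear map for an isotropic target is a theorem of Lewis \cite{lewis}, and the use of
triangular matrices for other targets is borrowed from operator scaling
\cite{franks}. Within the cell we use variables and subtractions of the kind
familiar from refs.~\cite{FKS,sector}. We are not aware of an earlier application of
the linear map, or of the tiling, to jet cross sections.

Section 2 constructs the remapping and the subtracted integrand. Section 3
establishes analyticity and the rate of convergence. Section 4 gives the consequences
for the $D$-parameter and other observables, and section 5 contains our conclusions.

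\section{Cancellation of Infrared Divergences}

We consider massless partons in the center-of-mass frame and set $Q=1$. For
three-momenta $p_a$ with directions $n_a$ let
\begin{equation}
\theta(p)=\sum_a \frac{p_a p_a^T}{|p_a|}=\sum_a |p_a|\,n_a n_a^T .
\end{equation}
The trace of $\theta$ is the total energy. For a physical event its eigenvalues
$\lambda_i$ therefore add up to one, and
\begin{equation}
C=3(\lambda_1\lambda_2+\lambda_1\lambda_3+\lambda_2\lambda_3),\qquad
D=27\lambda_1\lambda_2\lambda_3 .
\end{equation}
Throughout we fix an arbitrary $D_0>0$ and consider $D\ge D_0$. The formul\ae\ do not
depend on $D_0$, but the constants in the error bounds do.

\subsection{The NLO Cross Section}

Let $M_n$ be the squared tree-level matrix element, including the flux factor. We
average it over the beam direction and sum it over colors, helicities and all
assignments of flavors to the $n$ momenta. It is then symmetric in the momenta and
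invariant under rotations, and its measure is $d\Phi_n/n!$. Put $\xi_a=2|p_a|$ and
$\zeta_{ab}=\sin(\vartheta_{ab}/2)$, where $\vartheta_{ab}$ is the angle between two
partons, so that $s_{ab}=\xi_a\xi_b\zeta_{ab}^2$.

We start from the standard expression for the NLO correction to an infrared safe
four-jet observable $J$, written with an energy cut and an angular cut
\cite{FKS,HO}:
\begin{equation}\label{slice}
\sigma^{NLO}[J]=\lim_{\delta\to0}\bigg\{
\int\frac{d\Phi_5}{5!}\,M_5\,J\prod_a\Theta(\xi_a-\delta)
\prod_{a<b}\Theta(\zeta_{ab}-\delta)
+\int\frac{d\Phi_4}{4!}\,K_\delta\,J\bigg\}.
\end{equation}
Let $V$ be the renormalized one-loop interference in conventional dimensional
regularization and $|{\cal A}\rangle$ the four-parton tree amplitude. With the same
sums as in $M_4$,
\begin{align}
K_\delta&=\lim_{\eps\to0}\bigg\{V+\frac{\alpha_s}{2\pi}
\frac{(4\pi\mu^2)^\eps}{\Gamma(1-\eps)}
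\langle{\cal A}|I_\delta|{\cal A}\rangle\bigg\},\label{K}\\
I_\delta&=-2\sum_{a<b}T_a\cdot T_b\,(\delta\zeta_{ab})^{-2\eps}
\Big[\frac1{\eps^2}+{\rm Li}_2(1-\zeta_{ab}^2)-\frac{\pi^2}6\Big]\nonumber\\
&\quad+\sum_a\Big\{\Big[\frac1\eps-2\ln(\delta\xi_a)\Big]
\Big[\gamma_a+2T_a^2\ln\frac\delta{\xi_a}\Big]
+\gamma_a'-2T_a^2\ln^2\frac\delta{\xi_a}\Big\}.\label{I}
\end{align}
The first line of eq.~(\ref{I}) is the eikonal factor integrated over $\xi<\delta$.
The second comes from the splitting functions, integrated over the hard part of the
cones $\zeta<\delta$. The constants are
\begin{align}
\gamma_q&=\tfrac32C_F, &
\gamma_q'&=\big(\tfrac{13}2-\tfrac{2\pi^2}3\big)C_F,\nonumber\\
\gamma_g&=\tfrac{11}6C_A-\tfrac23T_RN_f, &
\gamma_g'&=\big(\tfrac{67}9-\tfrac{2\pi^2}3\big)C_A-\tfrac{23}9T_RN_f .
\end{align}
Note that $K_\delta$ is a polynomial in $\ln\delta$ with constant term $K_1$. We shall
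take the limit in eq.~(\ref{slice}) analytically, so that $\delta$ does not appear in
the final algorithm.

\subsection{Improving the Subtraction}

The problem of bin migration can be seen in a model with a Born variable $o$ and an
emission variable $x$,
\begin{equation}
\int do\int_0^1\frac{dx}x\,\big[f(o,x)J(o+x)-f(o,0)J(o)\big].
\end{equation}
If $J$ has a step, the integrand is of order $1/x$ on a range of $o$ of width $x$.
It is unbounded, and its variance under uniform sampling is infinite. Shifting $o$ in
the first term gives instead
\begin{equation}
\int do\,J(o)\int_0^1dx\,\frac{f(o-x,x)-f(o,0)}x .
\end{equation}
The inner integral is the distribution itself, and its integrand is analytic if $f$
is. We need an analogue of this shift which is defined on all of non-planar phase
space, is one-to-one, and does not move the singularities.

\subsection{Remapping of Phase Space}\label{remap}

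We act on all three-momenta with one matrix, $p_a=Au_a$, and define the energies to
be $|p_a|$. The basic fact is the following.

\medskip\noindent{\bf Lemma.} {\it Let $u_1,\dots,u_n$ span $\mathbb R^3$, and let
$\Lambda={\rm diag}(\lambda_1,\lambda_2,\lambda_3)$ with all $\lambda_i>0$. There is
exactly one lower triangular matrix $A$ with positive diagonal entries $a_1,a_2,a_3$
such that $\theta(Au)=\Lambda$. The Jacobian of these six equations does not vanish
at the solution.}

\medskip\noindent
To prove this, omit any vanishing $u_a$ and consider
\begin{equation}\label{phi}
\phi(A)=\sum_a|Au_a|-\sum_i\lambda_i\ln a_i
\end{equation}
on the convex set of such matrices. The first term is a norm of $A$. Hence $\phi$
tends to infinity when $A$ becomes large or some $a_i$ tends to zero, and $\phi$ has
a minimum. Replace $A$ by $(1+X)A$ with $X$ lower triangular. In terms of $p=Au$, the
first and second variations are
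\begin{align}
\phi'[X]&=\sum_{i\ge j}X_{ij}\big(\theta_{ij}(p)-\Lambda_{ij}\big),\\
\phi''[X]&=\sum_a|p_a|\big(|Xn_a|^2-(n_a\cdot Xn_a)^2\big)
+\sum_i\lambda_iX_{ii}^2 .\label{second}
\end{align}
Since $\theta$ is symmetric, the stationary points are exactly the solutions of
$\theta(Au)=\Lambda$. Every term in eq.~(\ref{second}) is non-negative. If all of
them vanish, $X$ is nilpotent and each $n_a$ is an eigenvector of $X$. Then $Xn_a=0$
for all $a$, so that $X=0$. Thus $\phi$ is strictly convex, and the stationary point
is unique.

The variation of the tensor is
$X\theta+\theta X^T-\sum_a|p_a|(n_a\cdot Xn_a)\,n_an_a^T$. At $\theta=\Lambda$ this
gives, for $i\ge j$ and $k\ge l$,
\begin{equation}\label{h}
\frac{\partial\theta_{ij}}{\partial X_{kl}}
=\delta_{ik}\delta_{jl}(1+\delta_{ij})\lambda_j
-\sum_a|p_a|\,n_a^in_a^jn_a^kn_a^l .
\end{equation}
This $6\times6$ matrix is also the matrix of the positive definite form
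(\ref{second}). Its determinant, which we call $H(p)$, is therefore positive. This
proves the lemma.

If $\sum_a u_a=0$ and $\tr\Lambda=1$, then $p=Au$ is a physical event. Adding a
vanishing vector to $u$, or splitting a vector into two parallel ones, does not
change $\phi$. Hence $A$ and $H$ are infrared safe.

It follows from the lemma, after a rotation, that $\theta$ has no critical point at
any non-planar configuration of non-zero momenta. Integrals over the level sets of
$\theta$ are thus defined for every positive definite value. For rotationally
invariant integrands we have
\begin{equation}
\prod_{i\ge j}d\theta_{ij}\;\delta(1-\tr\theta)\;\to\;
2\pi^2\prod_{i<j}(\lambda_i-\lambda_j)\,d\lambda_1d\lambda_2
=\frac{2\pi^2}{81}\,dC\,dD .
\end{equation}
Here the eigenvalues are ordered, and $2\pi^2$ is the volume $8\pi^2$ of $SO(3)$
divided by the number of diagonal rotations. A rotationally invariant $n$-parton
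weight $f$ therefore contributes
\begin{equation}\label{rho}
\rho_n[f]=\frac{2\pi^2}{81}\,\frac{(2\pi)^{4-3n}}{2^n\,n!}
\int\prod_a\frac{d^3p_a}{|p_a|}\;\delta^3\Big(\sum_ap_a\Big)\,
\delta^6\big(\theta(p)-\Lambda\big)\,f(p)
\end{equation}
to $d^2\sigma/dC\,dD$. This expression is symmetric in the $\lambda_i$.

\subsection{Four- and Five-Parton Phase Space}

Label the partons of a four-parton event by $2,\dots,5$, and introduce the
tetrahedron
\begin{equation}
\tau_2=(1,1,1),\quad\tau_3=(1,-1,-1),\quad\tau_4=(-1,1,-1),\quad\tau_5=(-1,-1,1).
\end{equation}
Four non-planar momenta with vanishing sum can be written as $k_a=G\tau_a$ for a
unique invertible matrix $G$. Since $|\det(\tau_3,\tau_4,\tau_5)|=4$, we have
$d^3k_3\,d^3k_4\,d^3k_5=64\,d^9G$.

Decompose $G=AO$ by the Gram--Schmidt procedure, with $A$ triangular as above and
$O\in O(3)$. Then $dG\,O^{-1}=XA+A\Omega$, where $X=dA\,A^{-1}$ and
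$\Omega=dO\,O^{-1}$. The entries above the diagonal are $a_1\Omega_{12}$,
$a_1\Omega_{13}$ and $a_2\Omega_{23}+A_{21}\Omega_{13}$, while the map $X\mapsto XA$
has determinant $a_1^3a_2^2a_3$. Therefore
\begin{equation}
d^9G=a_1^5a_2^3a_3\;d^6X\,dO ,
\end{equation}
where $dO$ now denotes the invariant measure of total volume $16\pi^2$. By the lemma,
the integral over $A$ in eq.~(\ref{rho}) picks out one point and gives a factor
$1/H$. We find
\begin{equation}\label{rho4}
\rho_4[f]=\int dO\;W_4\,f(k),\qquad
W_4=\frac{a_1^5a_2^3a_3}{972\,(2\pi)^6\,H(k)\prod_a|k_a|},
\end{equation}
where $k_a=A_0O\tau_a$, the matrix $A_0$ is that of the lemma for $u=O\tau$, and the
$a_i$ are its diagonal entries.

Five non-planar momenta satisfy a two-dimensional space of relations
$\sum_ac_ap_a=0$, one of which is momentum conservation. The remaining relation
defines five numbers $c_a$ up to a common shift and a non-zero factor. (In convex
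geometry they are called a Gale diagram.) They are unchanged by linear maps of the
momenta, and they are distinct outside a set of measure zero.

Normalize the largest of these numbers to 1 and the smallest to 0, and label the
partons such that $c_2=0<c_3<c_4<c_5<c_1=1$. This can be done in exactly two ways,
related by $c\to1-c$. Under this reflection $c_3+c_5$ goes over into $2-c_3-c_5$.
Hence exactly one of the 120 labellings satisfies
\begin{equation}\label{cell}
p_1=-(c_3p_3+c_4p_4+c_5p_5),\qquad0<c_3<c_4<c_5,\qquad c_3+c_5<1 .
\end{equation}
For a symmetric integrand we may keep this cell alone and drop the factor $1/5!$.

We map the cell to the unit cube by
\begin{equation}
c_3=\tfrac12x(1-t),\qquad c_4=c_3+xtw,\qquad c_5=\tfrac12x(1+t),
\end{equation}
for which $dc_3\,dc_4\,dc_5=\frac12x^2t\,dx\,dt\,dw$. The momenta $p_3,p_4,p_5$ are
linearly independent, because the other two lie in their span. We can thus write
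$p_a=G\omega_a$ with
\begin{equation}\label{omega}
\begin{gathered}
\omega_1=x\,e,\qquad\omega_2=\tau_2-x\,e,\qquad\omega_a=\tau_a\quad(a=3,4,5),\\
e=\tfrac12(1-t)\,\tau_2+t\,v,\qquad v=-\tau_5-w\,\tau_4 .
\end{gathered}
\end{equation}
Compared with the four-parton case, the measure has the additional factor
$d^3p_1=2a_1a_2a_3\,x^2t\,dx\,dt\,dw$. Proceeding as before we obtain
\begin{equation}\label{rho5}
\rho_5[f]=\int dO\int_0^1dx\,dt\,dw\;x^2t\,W_5\,f(p),\qquad
W_5=\frac{2\,a_1^6a_2^4a_3^2}{81\,(2\pi)^9\,H(p)\prod_a|p_a|},
\end{equation}
where $p_a=AO\omega_a$, and $A$ is the matrix of the lemma for $u=O\omega$.

\subsection{Soft and Collinear Limits}\label{limits}

Let ${\cal D}$ be the compact set of all $(\lambda,O,x,t,w)$ with $D\ge D_0$ and
$x,t,w\in[0,1]$. We call a function {\it analytic} on ${\cal D}$ if it extends
real-analytically to a neighborhood of ${\cal D}$. We call it a {\it unit} if in
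addition it is strictly positive.

The vectors $e$ and $\omega_2$ are combinations of $-\tau_3,-\tau_4,-\tau_5$ with
non-negative coefficients. The coefficient of $-\tau_5$ in $e$ and that of $-\tau_3$
in $\omega_2$ are at least $1/2$. It follows that on the whole closed cube neither
vector vanishes, neither points along $\tau_3$, $\tau_4$ or $\tau_5$, and the two
are never opposite to each other. These properties are preserved by $G$.

Parton 1 contributes $x\,(Ge)(Ge)^T/|Ge|$ to $\theta$. The equation
$\theta(AO\omega)=\Lambda$ is therefore analytic in all variables, also at $x=0$. By
the lemma and the implicit function theorem, $A$ is analytic on ${\cal D}$, and so
are all four-momenta and all directions $n_a$. Infrared safety gives
\begin{equation}\label{AA0}
A=A_0\quad\mbox{and}\quad H(p)=H(k)\qquad\mbox{if $x=0$ or $t=0$}.
\end{equation}

From eq.~(\ref{omega}) we have $Ge\times G\omega_2=t\,Gv\times G\tau_2$, where $v$
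and $\tau_2$ are linearly independent. Hence $\xi_1=x\,\xh$ and $\zeta_{12}=t\,\zh$,
with the units
\begin{equation}\label{hats}
\xh=2|Ge|,\qquad
\zh=\frac{|Gv\times G\tau_2|}{|Ge|\,|G\omega_2|\,\sqrt{2+2\,n_1\cdot n_2}} .
\end{equation}
All other $\xi_a$ and $\zeta_{ab}$ are units. Up to units, therefore,
$s_{12}$ equals $xt^2$, and $s_{13}$, $s_{14}$ and $s_{15}$ equal $x$. Every other
invariant mass of two or more partons involves two of the partons $2,\dots,5$, and is
itself a unit.

In Feynman gauge $M_5$ is a polynomial in the four-momenta divided by a product of
these invariants. It is thus an analytic function divided by powers of $x$ and $t$.
The powers are fixed by the usual factorization formul\ae\ \cite{CS}. For $x\to0$ at
fixed $t>0$, and for $t\to0$ at fixed $x>0$, they read
\begin{align}
x^2M_5&\to-4\pi\alpha_s\sum_{a\ne b}
\frac{k_a\cdot k_b}{(k_a\cdot q)(k_b\cdot q)}\,
\langle{\cal A}|T_a\cdot T_b|{\cal A}\rangle ,\label{soft}\\
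t^2M_5&\to\frac{8\pi\alpha_s}{\xi_1\xi_2\zh^2}\,
\langle{\cal A}|\hat P(x/2,k_\perp)|{\cal A}\rangle .\label{coll}
\end{align}
In eq.~(\ref{soft}) the products are those of four-vectors, and $q$ is the light-like
vector with spatial part $A_0Oe$. In eq.~(\ref{coll}), $\hat P$ is the spin-dependent
splitting kernel summed over flavors, $x/2$ is the momentum fraction of parton 1, and
$k_\perp$ is along the part of $A_0Ov$ orthogonal to $k_2$.

Since both limits are finite, the coefficients of all higher poles in $x$ and in $t$
vanish identically. Hence $x^2t^2M_5$ is analytic on ${\cal D}$. As $xW_5$ is a unit,
\begin{equation}\label{F}
F=x^3t^2\,W_5\,M_5(p)
\end{equation}
is analytic on ${\cal D}$ as well. The integrand of $\rho_5[M_5]$ is $F/(xt)$.

\subsection{The Subtracted Integrand}

For small $\delta$ the only cuts of eq.~(\ref{slice}) which act in the cell are
$x\xh>\delta$ and $t\zh>\delta$. We suppress the arguments $\lambda,O,w$, write
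$F_{00}$ for $F(0,0)$ and similarly for other functions, and put $L=\ln(1/\delta)$.
Decompose
\begin{equation}\label{decomp}
F(x,t)=F_{00}+xf_1(x)+tf_2(t)+xtf_{12}(x,t),
\end{equation}
where $f_1$, $f_2$ and $f_{12}$ are analytic.

On the curve $x\xh=\delta$ we have $x=O(\delta)$. Replacing $\xh(x,t)$ by $\xh(0,t)$
therefore moves this curve by $O(\delta)$ in $\ln x$, over a range $O(L)$ in $\ln t$.
The same holds for the other cut. Up to an error $O(\delta L)$ we may thus integrate
over $x>\delta/\xh(0,t)$ and $t>\delta/\zh(x,0)$. The four terms of
eq.~(\ref{decomp}) give
\begin{align}
\int_{\rm cuts}\frac{dx\,dt}{xt}\,F
&=\int_0^1\!dx\,dt\,f_{12}
+\int_0^1\!dx\,f_1\big[L+\ln\zh(x,0)\big]
+\int_0^1\!dt\,f_2\big[L+\ln\xh(0,t)\big]\nonumber\\
&\quad+F_{00}\bigg\{(L+\ln\xh_{00})(L+\ln\zh_{00})
+\int_0^1\frac{dx}x\ln\frac{\zh(x,0)}{\zh_{00}}
+\int_0^1\frac{dt}t\ln\frac{\xh(0,t)}{\xh_{00}}\bigg\}\nonumber\\
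&\quad+O(\delta L).\label{asym}
\end{align}
The expression in braces is the area of the region in the plane of $\ln x$ and
$\ln t$, written as a rectangle and two signed strips. The error is uniform, since
${\cal D}$ is compact.

Now let $J$ be a smooth function of $C$ and $D$ which vanishes for $D<D_0$. By
eqs.~(\ref{K}) and (\ref{asym}), the quantity in braces in eq.~(\ref{slice}) is a
polynomial in $L$ plus a term which tends to zero. Its limit exists, and must
therefore equal the constant term of the polynomial. Since $J$ is arbitrary,
\begin{equation}\label{main}
\boxed{\;\frac{d^2\sigma^{NLO}}{dC\,dD}
=\int_{O(3)}dO\int_0^1dx\,dt\,dw\;{\cal W}\;}
\end{equation}
with
\begin{align}
{\cal W}&=W_4\,K_1(k)+F_{00}\ln\xh_{00}\ln\zh_{00}
+\frac{F(x,t)-F(x,0)-F(0,t)+F_{00}}{xt}\nonumber\\
&\quad+\frac{F(x,0)\ln\zh(x,0)-F_{00}\ln\zh_{00}}x
+\frac{F(0,t)\ln\xh(0,t)-F_{00}\ln\xh_{00}}t .\label{W}
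\end{align}
The leading-order term is $\int dO\,W_4M_4(k)$. No approximation in color or spin has
been made.

In summary, the integrand at given $C$, $D$ and $(O,x,t,w)$ is evaluated in the
following steps:
\begin{itemize}
\item Find the roots $\lambda_i$ of $\lambda^3-\lambda^2+C\lambda/3-D/27$.
\item Minimize the convex function (\ref{phi}) of six variables, once for $u=O\tau$
and once for $u=O\omega$. A damped Newton iteration can be used. This gives the Born
event $k$ and the real event $p$, both with momentum tensor $\Lambda$.
\item Calculate $F(x,t)$ from the five-parton matrix element at $p$.
\item Calculate $K_1$ from eq.~(\ref{K}), and the boundary values of $F$ from
eqs.~(\ref{soft}) and (\ref{coll}). All of these need amplitudes at the single point
$k$ only.
\item Combine the terms according to eqs.~(\ref{hats}) and (\ref{W}).
\end{itemize}

\section{Analyticity and Rate of Convergence}\label{conv}

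The functions $F$, $\ln\xh$ and $\ln\zh$ are analytic on ${\cal D}$. Each numerator
in eq.~(\ref{W}) vanishes where its denominator does, so all terms containing $F$
are analytic.

It remains to consider $K_1$. Any three of the $k_a$ are linearly independent, so the
squared invariant mass $s_I$ of any set $I$ of two or more partons is a unit. The
tree amplitudes and the coefficients in eq.~(\ref{I}) are therefore analytic.

In a one-loop diagram, the difference of two propagator momenta is, up to a sign, the
total momentum of a set of outgoing partons. The denominator of the Feynman parameter
integral is thus $-\sum_{i<j}s_{I(i,j)}\,y_iy_j$, where each coefficient either
vanishes identically or is a unit. After removing an overall phase we have a
polynomial with fixed monomials and positive coefficients. Sector decomposition
\cite{sector} factors such a polynomial, in each of finitely many sectors, into a
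monomial times a polynomial with non-negative coefficients and positive constant
term. The sectors do not depend on the values of the coefficients. The second factor
stays away from zero under small complex changes of the $s_I$, so each coefficient of
the Laurent expansion in $\eps$ is analytic in the $s_I$. Tensor numerators only add
polynomials in the momenta and the Feynman parameters. Hence $K_1$ is analytic; the
poles at vanishing Gram determinants in explicit formul\ae\ are spurious.

We have shown that {\it the integrand ${\cal W}$ is analytic on the compact set
${\cal D}$.} This has two consequences for the numerical integration.

First, ${\cal W}$ is bounded. Uniform sampling of $(O,x,t,w)$ gives an unbiased
estimate of the distribution at a point, with weights bounded by
$B=16\pi^2\max|{\cal W}|$. By Hoeffding's inequality, an error larger than $\eta$
after $N$ points has probability at most $2\exp(-N\eta^2/2B^2)$. The weights remain
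bounded if we also sample $C$ and $D$, whatever cuts or bins are imposed on them.

Second, we can do without random sampling. Parametrize the two components of $O(3)$
by Euler angles. The integrand, including the measure, is then analytic on a closed
six-dimensional box. By compactness there is an $R>1$ such that it extends, in each
variable, to a bounded holomorphic function inside the ellipse with foci at the ends
of the interval and semi-axes adding up to $R$ times half its length. Both $R$ and
the bound are uniform for $D\ge D_0$.

For such a function the $m$-point Gauss--Legendre rule has an error $O(R^{-2m})$
\cite{gauss}. We replace the six integrals by Gauss sums one at a time. Since the
Gauss weights are positive, the six errors add, and with $N=2m^6$ points we obtain
\begin{equation}\label{rate}
\bigg|\frac{d^2\sigma^{NLO}}{dC\,dD}-\mbox{Gauss sum}\bigg|
\le{\rm const}\cdot R^{-2m}={\rm const}\cdot e^{-cN^{1/6}} .
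\end{equation}
An accuracy $\eta$ thus requires $O(\ln^6(1/\eta))$ evaluations of the matrix
elements. The Gauss nodes keep a distance of order $m^{-2}$ from $x=0$ and $t=0$. The
divisions in eq.~(\ref{W}) therefore magnify errors in $F$ by at most $O(m^4)$, and
no technical cut is needed.

\section{Phenomenology}

In this section $\rho(C,D)$ denotes either the leading-order term or the NLO
correction of $d^2\sigma/dC\,dD$.

\subsection{The $D$-Parameter}

By section~\ref{conv}, $\rho$ is an analytic function of the $\lambda_i$, and by
eq.~(\ref{rho}) it is symmetric. A symmetric analytic function of the roots of a
polynomial is analytic in its coefficients, even where roots coincide. Hence $\rho$
is analytic in $C$ and $D$ throughout the physical region with $D>0$, including its
edges.

On the edges two eigenvalues coincide, $\lambda=(1+s,1+s,1-2s)/3$, and
\begin{equation}
C=1-s^2,\qquad1-D=3s^2+2s^3 .
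\end{equation}
For $0<D<1$ the second equation has one simple root $s_+$ in $(0,\frac12)$ and one
simple root $s_-$ in $(-1,0)$. With $C_\pm=1-s_\pm^2$ we have
\begin{equation}\label{dD}
\frac{d\sigma}{dD}=\int_{C_-}^{C_+}dC\,\rho(C,D),
\end{equation}
which is analytic for $0<D<1$.

Near $D=1$ put $1-D=3r^2$. Then $s_\pm=s(\pm r)$, where $s(r)=r-r^2/3+\dots$ is the
analytic solution of $s\sqrt{1+2s/3}=r$. It follows that
$C_+-C_-=\frac43r^3+O(r^5)$. The integral (\ref{dD}) is thus an odd analytic function
of $r$ which starts at order $r^3$. We conclude that, through NLO,
\begin{equation}\label{end}
\frac{d\sigma}{dD}=(1-D)^{3/2}\,g(D),\qquad g(1)=\frac4{9\sqrt3}\,\rho(1,1),
\end{equation}
{\it where $g$ is analytic for $0<D\le1$.} There is no Sudakov shoulder, and there
are no logarithms of $1-D$.

A Gauss rule for the integral (\ref{dD}) also converges exponentially. One value of
$g$, or of $d\sigma/dD$, therefore costs $O(\ln^7(1/\eta))$ evaluations. Chebyshev
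interpolation of the analytic function $g$ then gives the entire curve on $[D_0,1]$,
with uniform accuracy $\eta$, from $O(\ln^8(1/\eta))$ evaluations.

\subsection{The Isotropic Endpoint}

At leading order $g(1)$ can be calculated in closed form, which provides a
cross-check of eqs.~(\ref{rho4}) and (\ref{end}). For $\lambda_i=1/3$ the Born event
is a regular tetrahedron, with $A_0=\mathbf 1/(4\sqrt3)$, $|k_a|=1/4$ and
$s_{ab}=1/6$. The variation of $\theta$ then depends only on $X+X^T$, and $H$ is
independent of $O$. For $O=1$ the matrix (\ref{h}) has the eigenvalues
$\frac13,\frac23,\frac23,\frac29,\frac29,\frac29$, so that $H=2^5/3^9$. This gives
\begin{equation}\label{g1}
g^{LO}(1)=\frac{M_4}{27\cdot2^{17}\pi^4}.
\end{equation}

We evaluate $M_4$ for a vector current. The result also holds for the $Z$ boson if
the axial singlet term is neglected. Temporarily rescale the momenta to $s_{ab}=1$,
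$Q^2=6$, and relabel them such that 1 is the quark and 4 the antiquark. With
$z=e^{i\pi/6}$ we choose the column spinors
\begin{equation}
6^{1/4}|a\rangle=(\sqrt3,0),\quad(1,\sqrt2),\quad(1,\sqrt2z^4),\quad(1,\sqrt2z^8),
\qquad a=1,\dots,4,
\end{equation}
with $[a|=|a\rangle^\dagger$, $\langle ab\rangle=\det(|a\rangle,|b\rangle)$ and
$[ba]=\langle ab\rangle^*$. The hadronic current is a traceless $2\times2$ matrix
$Y$. The beam average is proportional to $\|Y\|^2=\tr Y^\dagger Y$, which equals $6$
for the $q\bar q$ final state. We strip off a factor $2g_s^2$ and the color matrices,
and define
\begin{equation}
\alpha=|3\rangle[32]+|4\rangle[42],\qquad
\beta=\langle31\rangle[1|+\langle32\rangle[2| .
\end{equation}

For gluon helicities $2^+3^-$ we use each gluon as the reference momentum of the
other, so that the three-gluon vertex drops out. The three remaining diagrams for
each color ordering give
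\begin{equation}
Y_{23}=Y_0-i\alpha\beta,\qquad Y_{32}=Y_0+|4\rangle[1|,\qquad
Y_0=\tfrac13\big(z^{11}\alpha[1|-z^4|4\rangle\beta\big).
\end{equation}
The squared norms of $Y_{23}$, $Y_{32}$ and $Y_{23}+Y_{32}$ are $\frac{98}9$,
$\frac89$ and $\frac{140}9$. For helicities $2^+3^+$ we have, up to a phase,
$Y_{23}=|4\rangle\langle4|\!\not\!Q/(\langle12\rangle\langle23\rangle\langle34\rangle)$,
and all three squared norms equal $9$. The two other helicity configurations double
these contributions. In units of $g_s^4|{\cal A}_{q\bar q}|^2$, and including the
statistical factor $\frac12$, the gluonic final state gives
\begin{equation}
\frac12\cdot\frac46\,C_F\Big[\frac{C_A}2\cdot\frac{536}9
+\Big(C_F-\frac{C_A}2\Big)\frac{442}9\Big]
=\frac{C_F}{27}\,(442C_F+47C_A).
\end{equation}

For a secondary quark 2 and antiquark 3 the current is
$\frac13(i\alpha[1|-|4\rangle\beta)$, with squared norm $\frac89$. The two helicities
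of the pair give $\frac46\cdot\frac{16}9\,C_FT_RN_f$. The interference between
couplings of the boson to the two lines is odd under $2\leftrightarrow3$ and vanishes
at the symmetric point.

For identical quarks of equal helicity the sum of the two couplings reduces, by the
Schouten identity, to
\begin{equation}
\tfrac13[12]\langle34\rangle
\big(|1\rangle[1|+|2\rangle[2|-|3\rangle[3|-|4\rangle[4|\big).
\end{equation}
This has squared norm $\frac49$ and is odd under $3\leftrightarrow4$. With the
statistical factor $\frac14$, the exchange interference is
$\frac14\cdot\frac46\cdot\frac89\,C_F(C_F-C_A/2)$.

Adding the three contributions and restoring $s_{ab}=1/6$, we find
\begin{equation}
\frac{M_4}{4!}=36\,g_s^4\,|{\cal A}_{q\bar q}|^2\,
\frac{C_F}{27}\,(446C_F+45C_A+32T_RN_f).
\end{equation}
The Born cross section is $\sigma_0=|{\cal A}_{q\bar q}|^2/8\pi$. As in
ref.~\cite{WK}, let $B_D$ be the coefficient of $(\alpha_s/2\pi)^2$ in
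$(D/\sigma_0)\,d\sigma/dD$. Eq.~(\ref{g1}) then yields
\begin{equation}\label{BD}
B_D=\frac{\pi}{216}\,C_F\,(446C_F+45C_A+32T_RN_f)\,(1-D)^{3/2}\,\big[1+O(1-D)\big].
\end{equation}
For three colors and five flavors the coefficient is $15.70$. Table~\ref{tab}
compares the leading term with the last three bins of ref.~\cite{WK}. They agree
within the quoted errors.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|cc|}\hline
range of $D$ & eq.~(\ref{BD}) & ref.~\cite{WK}, table 2\\ \hline
$0.88$--$0.92$ & $0.499$ & $0.544\pm0.046$\\
$0.92$--$0.96$ & $0.234$ & $0.238\pm0.010$\\
$0.96$--$1.00$ & $0.050$ & $0.047\pm0.011$\\ \hline
\end{tabular}
\end{center}
\caption{Bin averages of the leading term of $B_D$ and the published Monte Carlo
values.}\label{tab}
\end{table}

\subsection{Other Observables}

The same events can be used for any bounded, rotationally invariant, infrared safe
$J$ which vanishes for $D<D_0$. In the real term write $J(p)=J(k)+[J(p)-J(k)]$. The
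first part does not depend on $x$, $t$ or $w$, and is treated as before. In the
second the cuts can be removed by dominated convergence, provided that it is
absolutely integrable. Then
\begin{equation}\label{gen}
\sigma^{NLO}[J]=\int dC\,dD\int dO\int_0^1dx\,dt\,dw
\bigg\{J(k)\,{\cal W}+F\,\frac{J(p)-J(k)}{xt}\bigg\}.
\end{equation}

By eq.~(\ref{AA0}) and analyticity, $A-A_0=O(xt)$. Hence $p_a-k_a$ for $a=3,4,5$, the
angle between $p_2$ and $k_2$, and $|p_1|+|p_2|-|k_2|$ are all $O(xt)$. Parton 1
carries an energy $O(x)$ at an angle $O(t)$ from $k_2$. The energy mover's distance
\cite{emd} between $p$ and $k$, which is the least total of energy times angle needed
to turn one event into the other, is therefore $O(xt)$. Consequently the weights in
eq.~(\ref{gen}) are bounded for every observable which is Lipschitz continuous in
this distance, combined with arbitrary cuts on $C$ and $D$.

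Next consider correlators
$\sum|p_{a_1}|\cdots|p_{a_j}|\,f(n_{a_1},\dots,n_{a_j})$ with analytic $f$, such as
the Fox--Wolfram moments and their products. By section~\ref{limits}, $J(p)-J(k)$ is
then analytic on ${\cal D}$, and it vanishes at $x=0$ and at $t=0$. The bound
(\ref{rate}) therefore holds also for the distribution in $C$ and $D$ weighted with
any such correlator.

\section{Conclusions}

We have constructed a remapping of phase space in which real emission and all its
counterterms have the same momentum tensor. The NLO correction to the joint
distribution of $C$ and $D$ becomes an integral of an analytic function over
$O(3)\times[0,1]^3$. This removes bin migration and technical cuts, and lowers the
cost of reaching accuracy $\eta$ from at least $\eta^{-2}$ to a power of
$\ln(1/\eta)$. It also shows that the NLO $D$-parameter distribution is
$(1-D)^{3/2}$ times a function analytic for $0<D\le1$.

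The scope of these results is limited in three ways. First, the error bounds are
asymptotic. We have not estimated their constants, which are not uniform as $D\to0$,
where resummation is required \cite{resum}. The gain at a given finite accuracy can
only be established by an implementation. Second, sharp cuts on other variables, as
in jet rates, can still give unbounded weights in eq.~(\ref{gen}). Third, we have
worked at NLO. The lemma of section~\ref{remap} holds for any number of partons and
can be used at NNLO, but the corresponding partition of six-parton phase space
remains to be constructed.

\end{document}
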